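# Polynomial-time Hamiltonian estimation of Ising spin glass from $K+1$ energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Ising machine can be used only after the couplings of the cost function are known. Takahashi *et al.* proposed to estimate $K$ sparse couplings from the energies of random spin configurations by $L_1$-norm minimization, and predicted its reconstruction limit with the replica method. We prove that, from the same noiseless data, a polynomial-time method based on lattice reduction needs only $K+1$ energies. With fewer, the couplings are never the unique $K$-sparse solution. The reconstruction limit thus falls from the $L_1$ curve to the information-theoretic line $\alpha=\rho$. The result covers interactions of any fixed order, every interaction graph without dominant hubs, and biased or Gibbs-distributed spins. Its main ingredient is a stretched-exponential bound on the singularity probability of a square matrix formed by an arbitrary set of spin products. The method requires polynomially many accurate digits of each energy.

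## I. Introduction

Quantum annealers and related machines minimize cost functions given as Ising Hamiltonians. In many applications the Hamiltonian is unknown, and evaluating it on one spin configuration is expensive. One then wants to determine the couplings from as few evaluations as possible.

Takahashi, Ohzeki, Okada, Terabe, Taguchi, and Tanaka [1] formulated this task as compressed sensing. Of the $n=N(N-1)/2$ couplings, $K\simeq\rho n$ are nonzero and Gaussian, and $M\simeq\alpha n$ energies of uniformly random configurations are observed. Their replica analysis predicts that $L_1$-norm minimization succeeds above the curve known for Gaussian matrices [2,3]. This curve lies strictly above $\alpha=\rho$. Later universality results extend it to quadratic measurements [4] and to many structured matrices [5].

The information-theoretic limit of noiseless compressed sensing is $\alpha=\rho$ [6]. For Gaussian matrices, exhaustive search succeeds with $K+1$ observations [7]. Message passing reaches $\alpha=\rho$ with spatially coupled matrices [8,9], but these must be designed and do not arise from random spin configurations. For random evaluations of sparse polynomials, convex methods are guaranteed to work with $O(K\ln n)$ samples [10]. The method of Kocaoglu *et al.* [11] exploits generic coefficients, but its running time is exponential in $K$. Lattice methods need very few observations when the coefficients are drawn from a known discrete set [12], which excludes Gaussian couplings.

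In the present paper, we prove that $K+1$ energies suffice in polynomial time. We use the fact that the observation matrix is integer valued while the couplings are generic real numbers. The integer relations among the energies are then exactly the relations among the rows of the active submatrix, and they reveal the active columns. Finding such relations by lattice reduction [13] is the orthogonal-lattice technique that Nguyen and Stern used for the hidden subset sum problem [14]. Its analysis follows Lagarias, Odlyzko, and Frieze [15]. A related use of lattices with one observation more than the number of unknowns appears in phase retrieval [16].

The difficulty is to show that a single relation rejects every absent coupling. This requires square matrices of spin products to be invertible with probability $1-o(1/n)$, on an arbitrary interaction graph. For uniform spins and the complete set of products, Baldi and Vershynin [17] asked whether such a matrix is invertible with high probability. Luh [18] recently proved this, with failure probability $N^{-1/2}(\ln N)^{O(1)}$. That bound is too weak for our purpose and does not cover general subsets of products. We prove a stretched-exponential bound for arbitrary subsets of small maximum degree, which also allows correlated spins.

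The paper is organized as follows. Section II gives the problem and the method. Section III derives the reconstruction limit. Section IV verifies its optimality and compares it with the $L_1$ limit. Section V discusses the scope of the result. The two probability estimates are derived in the appendices.

## II. Hamiltonian estimation

Let $V=\{1,\dots,N\}$ with $N\ge2$. For $\boldsymbol\sigma\in\{-1,+1\}^V$ and $A\subseteq V$, write $\sigma_A:=\prod_{i\in A}\sigma_i$. Fix $d\ge 1$, and let $\mathcal A$ be a known family of $n\le 2N^d$ subsets of $V$, each with at most $d$ elements. The Hamiltonian is

$$
H(\boldsymbol\sigma):=-\frac1N\sum_{A\in\mathcal A}J^0_A\,\sigma_A . \tag{1}
$$

In Ref. [1], $\mathcal A$ consists of all pairs. Singletons describe local fields, and the empty set describes an energy offset.

The unknown support is $T:=\{A:J^0_A\neq0\}$, and $K:=|T|\ge1$. The *maximum degree* $\Delta$ of $T$ is the largest number of its members that contain a common site. We set $\Delta=1$ if $T=\{\emptyset\}$.

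We observe configurations $\boldsymbol\sigma^{(1)},\dots,\boldsymbol\sigma^{(M)}$ and their energies $\boldsymbol E$. The $M\times n$ observation matrix $S$ has entries $\sigma_A^{(\mu)}$. We write $S_A$ for one column and $S_T$ for the submatrix of columns in $T$. Then

$$
\boldsymbol y:=-N\boldsymbol E=S_T\boldsymbol J^0_T. \tag{2}
$$

The support is arbitrary, and we make two assumptions.

**(A1)** Given $T$, the nonzero couplings are independent and have probability densities bounded by some $D\ge1$.

**(A2)** Given $\boldsymbol J^0$, the configurations are independent samples from a distribution $P$. Under $P$, each spin takes each of its two values with conditional probability at least $q>0$, whatever the values of the other spins.

The setting of Ref. [1] has $D=1$ and $q=1/2$. Independent spins with magnetization $m$ have $q=(1-|m|)/2$. A Gibbs distribution at inverse temperature $\beta$, with local fields bounded by $h$, has $q=1/(1+e^{2\beta h})$, including in an ordered phase. The distribution $P$ may depend on $\boldsymbol J^0$, and the estimator does not need to know it.

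The estimator receives $S$, a precision $b$, and any integer vector $\boldsymbol a$ with

$$
|a_\mu-2^by_\mu|\le1\qquad(\mu=1,\dots,M). \tag{3}
$$

It is not told $K$. Put $R:=(2M)^{M/2}$. The method has four steps.

1. Apply the Lenstra–Lenstra–Lovász (LLL) algorithm [13] to the lattice $\{(\boldsymbol v,\boldsymbol v\cdot\boldsymbol a):\boldsymbol v\in\mathbb Z^M\}$.
2. Let $W$ be the set of those $\boldsymbol v$ for which $(\boldsymbol v,\boldsymbol v\cdot\boldsymbol a)$ belongs to the reduced basis and has Euclidean norm at most $R$.
3. Set $\hat T:=\{A\in\mathcal A:\boldsymbol v\cdot S_A=0\text{ for all }\boldsymbol v\in W\}$.
4. Let $\hat{\boldsymbol J}$ vanish outside $\hat T$, and let $\hat{\boldsymbol J}_{\hat T}$ be the least-squares solution of $S_{\hat T}\hat{\boldsymbol J}_{\hat T}=2^{-b}\boldsymbol a$.

For fixed $d$, the running time is polynomial in $N$, $M$, $b$, and the bit length of $\boldsymbol a$.

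## III. Analysis of the reconstruction limit

Our main result is the following.

**Theorem 1.** *For each $d$ and $q$ there is a constant $C\ge1$ with the following property. Assume (A1) and (A2), let $0<\epsilon<1$, and let*

$$
b\ge M^2\log_2(3M)+\log_2(3D/\epsilon). \tag{4}
$$

*Suppose that one of the following holds:*

*(i) $M\ge K+1$ and $K\ge C\Delta\ln^2(N/\epsilon)$;*

*(ii) $M\ge K+C\,[\Delta+\ln(N/\epsilon)]$.*

*Then, with probability at least $1-\epsilon$, for every $\boldsymbol a$ satisfying Eq. (3), the method returns $\hat T=T$ and $\|\hat{\boldsymbol J}-\boldsymbol J^0\|_2\le M^K2^{-b}$. If the exact $\boldsymbol y$ replaces $2^{-b}\boldsymbol a$ in step 4, then $\hat{\boldsymbol J}=\boldsymbol J^0$.*

We first reduce the theorem to a condition on $S$ and a condition on $\boldsymbol J^0$. Put $\Lambda:=\sqrt M\,R$.

**Lemma 1.** *The conclusions of Theorem 1 hold whenever $M\ge K+1$ and the following two conditions are satisfied.*

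*(R) For every $A\in\mathcal A$, the matrix $S_{T\cup\{A\}}$ has full column rank.*

*(G) Every nonzero $\boldsymbol u\in\mathbb Z^T$ with $\|\boldsymbol u\|_\infty\le\Lambda$ satisfies $|\boldsymbol u\cdot\boldsymbol J^0_T|>2\Lambda2^{-b}$.*

*Proof.* We use the following property of an LLL-reduced basis [13, Proposition 1.12]. If a lattice of rank $M$ contains $r$ linearly independent vectors of norm at most $\xi$, then the first $r$ reduced basis vectors have norm at most $2^{(M-1)/2}\xi$.

Let $\mathcal K:=\{\boldsymbol v\in\mathbb R^M:S_T^{\mathrm T}\boldsymbol v=\boldsymbol 0\}$. By (R), it has dimension $r=M-K$. Choose $K$ independent rows of $S_T$. Adding any other row gives a $(K+1)\times K$ matrix $S'$, whose signed maximal minors form an integer vector $\boldsymbol v\in\mathcal K$. The Cauchy–Binet formula and Hadamard's inequality give

$$
\|\boldsymbol v\|_2^2=\det(S'^{\mathrm T}S')\le(K+1)^K\le M^{M-1}.
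$$

These $r$ vectors are independent, since each is nonzero at its own added row and the others vanish there.

For each of them, $\boldsymbol v\cdot\boldsymbol y=0$, so Eq. (3) gives $|\boldsymbol v\cdot\boldsymbol a|\le\sqrt M\|\boldsymbol v\|_2$. The corresponding lattice vectors therefore have norm at most $\sqrt2M^{M/2}$. Hence the first $r$ reduced vectors have norm at most $R$, and $W$ contains $r$ independent vectors.

Conversely, take $\boldsymbol v\in W$ and put $\boldsymbol u:=S_T^{\mathrm T}\boldsymbol v\in\mathbb Z^T$. Then $\|\boldsymbol u\|_\infty\le\|\boldsymbol v\|_1\le\Lambda$, and

$$
2^b|\boldsymbol u\cdot\boldsymbol J^0_T|=2^b|\boldsymbol v\cdot\boldsymbol y|\le|\boldsymbol v\cdot\boldsymbol a|+\|\boldsymbol v\|_1\le2\Lambda .
$$

Condition (G) forces $\boldsymbol u=\boldsymbol 0$. Thus $W$ spans $\mathcal K$. It follows that $A\in\hat T$ exactly when $S_A$ lies in the column space of $S_T$. By (R), this means $\hat T=T$.

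Finally, $\det(S_T^{\mathrm T}S_T)$ is a positive integer, and every singular value of $S_T$ is at most $\sqrt{KM}\le M$. The smallest singular value is therefore at least $M^{1-K}$. Since $\|2^{-b}\boldsymbol a-\boldsymbol y\|_2\le\sqrt M\,2^{-b}$, the error bound follows. With exact data, the error is zero. ∎

Condition (R) is controlled by the next two statements. In both, $T$ is any fixed family of $K$ distinct sets of size at most $d$, with maximum degree $\Delta$, and the configurations satisfy (A2).

**Theorem 2.** *There is a constant $c=c(d,q)>0$ such that, for $M=K$,*

$$
\Pr(\det S_T=0)\le8K\exp\!\big(-c\sqrt{K/\Delta}\big). \tag{5}
$$

**Proposition 3.** *There is a constant $C'=C'(d,q)$ such that, for $M=K+s$ with $s\ge0$,*

$$
\Pr(\operatorname{rank}S_T<K)\le e^{C'\Delta}(1-q^d)^{s/2}. \tag{6}
$$

They are proved in Appendices A and B, respectively.

*Proof of Theorem 1.* For a nonzero integer vector $\boldsymbol u$, (A1) implies that $\boldsymbol u\cdot\boldsymbol J^0_T$ has density at most $D$. There are at most $(3\Lambda)^K$ vectors to consider in (G). Also $K\le M-1$ and $3\Lambda\le(3M)^M$. By Eq. (4), condition (G) fails with probability at most

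$$
(3\Lambda)^K\cdot4D\Lambda2^{-b}\le\tfrac43D\,(3M)^{M^2}2^{-b}\le\epsilon/2 .
$$

Next we condition on $\boldsymbol J^0$. Each family $T\cup\{A\}$ has $K$ or $K+1$ members and maximum degree at most $2\Delta$. In case (i), apply Eq. (5) to its top square submatrix. In case (ii), apply Eq. (6). A union bound over $A$ shows that (R) fails with probability at most

$$
16n^2e^{-c\sqrt{K/(2\Delta)}}\qquad\text{or}\qquad n\,e^{2C'\Delta}(1-q^d)^{(M-K-1)/2},
$$

respectively. Since $n\le2N^d$, the relevant bound is at most $\epsilon/2$ when $C$ is large enough. Lemma 1 completes the proof. ∎

We now specialize to pair interactions and take $\epsilon=1/N$. Since $\Delta\le N-1$, condition (i) holds for *every* graph with $K\ge4CN\ln^2N$ edges. On graphs of bounded degree, such as the chimera graph, it holds once $K$ exceeds a constant multiple of $\ln^2N$.

In the model of Ref. [1], each coupling is nonzero independently with fixed probability $\rho\in(0,1)$, so $K/n\to\rho$ in probability. Therefore $K+1$ energies suffice with probability tending to one. In particular, the method succeeds throughout the region

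$$
\alpha>\rho . \tag{7}
$$

## IV. Verification of optimality

We next show that the number of energies cannot be reduced.

**Proposition 4.** *The following statements hold however the configurations are chosen.*

*(a) Assume (A1) and $M<K$. Then every estimator, even one that is told $T$ and the exact energies, outputs $\boldsymbol J^0$ with probability zero.*

*(b) If $1\le M\le K<n$, then some $\boldsymbol J\ne\boldsymbol J^0$ with at most $K$ nonzero entries gives the same energies.*

*Proof.* (a) Fix the internal randomness of the estimator and a matrix $S$ with $\operatorname{rank}S_T<K$. Choose a nonzero vector $\boldsymbol w$ in the kernel of $S_T$. The data are constant on each line parallel to $\boldsymbol w$, so at most one point of that line is estimated correctly. By Fubini's theorem, the correctly estimated vectors form a Lebesgue-null set. There are only finitely many possible matrices $S$, so the claim follows.

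(b) Choose $A\in\mathcal A\setminus T$. There is a nonzero $\boldsymbol w$ supported on $T\cup\{A\}$ with $S\boldsymbol w=\boldsymbol 0$. Since $S_A\neq\boldsymbol 0$, we have $w_{A'}\ne0$ for some $A'\in T$. Take $\boldsymbol J=\boldsymbol J^0-(J^0_{A'}/w_{A'})\boldsymbol w$. ∎

Thus $K+1$ is the least number of energies for which sparsity identifies the Hamiltonian. Even an estimator that exploits the prior and has unlimited computing time could save at most one energy. In the model of Ref. [1], part (a) shows that exact recovery fails with probability tending to one for $\alpha<\rho$. Equation (7) is therefore the exact reconstruction limit, both with and without the restriction to polynomial time.

For comparison, the $L_1$ limit of Refs. [1–3] can be written as

$$
\alpha_1(\rho)=\min_{\tau\ge0}\Big\{\rho(1+\tau^2)+(1-\rho)\int\frac{dt\,e^{-t^2/2}}{\sqrt{2\pi}}\,\max(|t|-\tau,0)^2\Big\}. \tag{8}
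$$

It exceeds $\rho$ for all $0<\rho<1$, and it behaves as $2\rho\ln(1/\rho)$ for small $\rho$. At $\alpha=1/2$, the $L_1$ method is limited to $\rho\lesssim0.193$, whereas Eq. (7) allows every $\rho<1/2$.

Some restriction on $\Delta$ is necessary in Theorem 1(i). Join each of the sites 1 and 2 to the same $\ell$ other sites, so that $K=2\ell$ and $\Delta=\ell$. The rows of $S_T$ with $\sigma_1=\sigma_2$ span at most $\ell$ dimensions, and so do the remaining rows. Full rank thus requires at least $\ell$ rows of each kind. Without full rank, the proof of Proposition 4(a) rules out recovery. This has two consequences.

- For uniform spins and $M=K+1$, every estimator succeeds with probability $O(K^{-1/2})$.
- For independent spins with fixed magnetization $0<|m|<1$, we have $P(\sigma_1\ne\sigma_2)=(1-m^2)/2$. At least $(1-o(1))K/(1-m^2)$ energies are then needed, so the term of order $\Delta$ in Theorem 1(ii) cannot be removed.

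## V. Conclusions and discussions

We proved that an Ising Hamiltonian with $K$ generic couplings and no dominant hubs can be estimated in polynomial time from $K+1$ random energies. In the noiseless problem of Ref. [1], the whole region between the $L_1$ curve and $\alpha=\rho$ is therefore tractable, without any design of the observations. The same number of energies suffices for multi-spin interactions and for all spin distributions satisfying (A2).

The gain has a cost in precision. Equation (4) asks for $O(M^2\log M)$ bits per energy, so the tolerated noise is exponentially small. Our result does not replace $L_1$-norm minimization for noisy data, and it does not address the computational limit at a fixed noise level. It also relies on the discreteness of the spins and on the genericity of the couplings.

Theorem 2 may be useful beyond this problem. For all products of order at most $d$, we have $K/\Delta\ge N/d$, so Eq. (5) gives $e^{-\Omega(\sqrt N)}$ in the setting of Ref. [18]. We have not proved the rate $2^{-N+o(N)}$ conjectured there. It would be interesting to know whether $\sqrt{K/\Delta}$ in Eq. (5) can be replaced by $K/\Delta$. This would remove one logarithm from Theorem 1(i).

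## Appendix A: Detailed derivation of equation (5)

We count kernel vectors modulo a prime, an approach used for matrices with independent entries in Ref. [19]. For linear forms in independent signs, Campos, Jenssen, Michelen, and Sahasrabudhe [20] showed that a few greedily chosen coefficients confine most of the others to a small set. Lemmas 3 and 4 establish such a statement for polynomials in dependent spins. The greedy selection is also related to the pinning argument of Ref. [21]. Lemma 5 is a version of the sumset argument of Halász [22].

### 1. Preliminaries

By (A2) and averaging, each spin takes each value with conditional probability at least $q$ given *any* subset of the other spins. In particular, marginals of $P$ satisfy (A2). We may thus discard the sites that lie in no member of $T$, and assume $N\le dK$.

For a coefficient vector $w=(w_A)_{A\in T}$, put $f_w:=\sum_Aw_A\sigma_A$.

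**Lemma 2.** *Let $w\ne0$ have entries in a field of characteristic different from two. Let $A$ be maximal under inclusion among the sets with $w_A\neq0$. Given any values of the spins outside $A$, the conditional probability of $f_w=0$ is at most $1-q^d$.*

*Proof.* By maximality, the sum of $\sigma_Af_w$ over all assignments of the spins in $A$ equals $2^{|A|}w_A\ne0$. Hence some assignment gives $f_w\neq0$. By the chain rule, it has conditional probability at least $q^{|A|}\ge q^d$. ∎

Let $p>K$ be an odd prime, to be chosen at the end, and write $\mathrm e_p(x):=\exp(2\pi\mathrm i x/p)$. For $w\in\mathbb F_p^T$, put $z(w):=P(f_w=0)$. The rows are independent, so the expected number of nonzero kernel vectors of $S_T$ modulo $p$ is

$$
Z:=\sum_{w\ne0}z(w)^K .
$$

An integer matrix with zero determinant has at least $p-1$ such vectors. Hence

$$
\Pr(\det S_T=0)\le\frac{Z}{p-1}. \tag{A1}
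$$

Call $w$ *structured* if $z(w)>(1+1/K)/p$. The other vectors contribute at most $(1+1/K)^K<3$ to $Z$.

Let $\|\cdot\|$ denote the $L^2(P)$ norm. For $I\subseteq V$, let $\langle\cdot\rangle_I$ be the conditional expectation given the spins outside $I$. For $t\in\mathbb F_p\setminus\{0\}$, define

$$
G_t:=\big\langle\mathrm e_p(tf_w)\big\rangle_I,\qquad\omega_t:=\|G_t\|\le1,\qquad\Psi_w(I):=\sum_{t\ne0}\omega_t .
$$

Fourier inversion and $|\mathbb E\,\mathrm e_p(tf_w)|\le\omega_t$ give, for every $I$,

$$
z(w)\le\frac{1+\Psi_w(I)}p. \tag{A2}
$$

Terms of $f_w$ whose sets avoid $I$ factor out of $G_t$ as a phase. Therefore the weights $\omega_t$ and their sum depend on $w$ only through the coefficients $w_A$ with $A\cap I\ne\emptyset$.

We fix the parameters

$$
k:=\lceil10q^{-d}\rceil,\qquad\gamma:=\frac{1}{2^{d+2}k},\qquad\eta:=\frac{\gamma^2q^{d+1}}{4d^2},\qquad L:=\frac{\ln(pK)}{\eta}.
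$$

Let $\phi_B$ be the map that flips the spins in $B$. A structured vector $w$ is called *$I$-stable* if

$$
\sum_{t\ne0}\|G_t-G_t\circ\phi_B\|\le\gamma\,\Psi_w(I) \tag{A3}
$$

for all $B\subseteq V\setminus I$ with $|B|\le d$.

### 2. Selection of a small set of sites

**Lemma 3.** *Every structured $w$ is $I$-stable for some $I$ with $|I|\le L$.*

*Proof.* Start from $I=\emptyset$, for which $\Psi_w=p-1$. As long as some $j\notin I$ satisfies $\Psi_w(I\cup\{j\})<(1-\eta)\Psi_w(I)$, add it to $I$. By Eq. (A2), $\Psi_w$ always exceeds $1/K$. The procedure therefore stops with $|I|\le L$.

Fix $j\notin I$, and put $\omega'_t:=\|\langle G_t\rangle_{I\cup\{j\}}\|\le\omega_t$. The tower property and the stopping rule give

$$
\sum_{t\neq 0}(\omega_t-\omega_t')\le\eta\,\Psi_w(I).
$$

Given the spins outside $I\cup\{j\}$, the function $G_t$ depends only on $\sigma_j$. Its conditional variance is at least $q(1-q)\,|G_t-G_t\circ\phi_{\{j\}}|^2$. Since $q\le1/2$, averaging gives

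$$
\frac q2\,\|G_t-G_t\circ\phi_{\{j\}}\|^2\le\omega_t^2-\omega_t'^2\le2\omega_t(\omega_t-\omega_t').
$$

By the Cauchy–Schwarz inequality,

$$
\sum_{t\ne0}\|G_t-G_t\circ\phi_{\{j\}}\|\le2\sqrt{\eta/q}\;\Psi_w(I).
$$

Flipping one spin changes the probability of a configuration by a factor of at most $1/q$. Thus $\|F\circ\phi_B\|\le q^{-|B|/2}\|F\|$ for every function $F$. Flipping the sites of $B$ one at a time and using the triangle inequality, we bound the left-hand side of Eq. (A3) by

$$
d\,q^{-d/2}\cdot2\sqrt{\eta/q}\;\Psi_w(I)=\gamma\,\Psi_w(I).\qquad∎
$$

### 3. Confinement of the remaining coefficients

Fix $I$ and the coefficients $w_A$ with $A\cap I\ne\emptyset$. These determine the weights $\omega_t$, their sum $\Psi$, and the set

$$
X:=\Big\{x\in\mathbb F_p:\sum_{t\ne0}\omega_t\,|\mathrm e_p(tx)-1|\le\frac{\Psi}{2k}\Big\},
$$

which contains $0$. We will repeatedly use

$$
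|\mathrm e_p(x\pm x')-1|\le|\mathrm e_p(x)-1|+|\mathrm e_p(x')-1|. \tag{A4}
$$

**Lemma 4.** *Let $w$ and $w'$ be $I$-stable vectors with these fixed coefficients. Let $A\in T$ be nonempty and disjoint from $I$. If $w$ and $w'$ agree on every proper superset of $A$ in $T$, then $2^{|A|}(w'_A-w_A)\in X$.*

*Proof.* The function $g:=f_{w'}-f_w$ does not depend on the spins in $I$. The functions $G'_t$ associated with $w'$ therefore satisfy $G'_t=G_t\,\mathrm e_p(tg)$. For $B\subseteq A$ we have the identity

$$
G_t\big[\mathrm e_p(t\,g\circ\phi_B)-\mathrm e_p(tg)\big]=(G_t-G_t\circ\phi_B)\,\mathrm e_p(t\,g\circ\phi_B)+(G'_t\circ\phi_B-G'_t).
$$

Put $g_B:=g\circ\phi_B-g$. Taking norms, summing over $t$, and applying Eq. (A3) to both vectors, we obtain

$$
\sum_{t\ne0}\big\|G_t\,[\mathrm e_p(tg_B)-1]\big\|\le2\gamma\Psi. \tag{A5}
$$

For any set $A'$, the alternating sum $\sum_{B\subseteq A}(-1)^{|B|}\sigma_{A'}\circ\phi_B$ equals $2^{|A|}\sigma_{A'}$ if $A\subseteq A'$, and vanishes otherwise. Also $\sum_{B\subseteq A}(-1)^{|B|}=0$, because $A$ is nonempty. The assumption on supersets now gives

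$$
\sum_{B\subseteq A}(-1)^{|B|}g_B=x\,\sigma_A,\qquad x:=2^{|A|}(w'_A-w_A).
$$

Since $\sigma_A=\pm1$, Eq. (A4) implies, at every configuration,

$$
|\mathrm e_p(tx)-1|\le\sum_{B\subseteq A}|\mathrm e_p(tg_B)-1| .
$$

The left-hand side is a constant. We multiply by $|G_t|$, take norms, sum over $t$, and use Eq. (A5). This yields

$$
\sum_{t\neq0}\omega_t|\mathrm e_p(tx)-1|\le2^{d+1}\gamma\Psi=\frac{\Psi}{2k}.\qquad∎
$$

**Lemma 5.** *Every nonzero structured $w$ with these fixed coefficients satisfies $|X|\,z(w)\le1-q^d/2$.*

*Proof.* Let $Y:=X+\dots+X$ with $k$ summands, and put $\hat\omega(x):=\sum_{t\ne0}\omega_t\,\mathrm e_p(tx)$. By Eq. (A4), every $x\in Y$ satisfies

$$
\operatorname{Re}\hat\omega(x)\ge\Psi/2>0 .
$$

Since $\sum_{x\in\mathbb F_p}\hat\omega(x)=0$, it follows that $Y\ne\mathbb F_p$. Moreover, Parseval's identity gives

$$
|Y|\,\Psi^2/4\le p\sum_{t\neq0}\omega_t^2\le p\Psi .
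$$

The Cauchy–Davenport theorem states that $|X_1+X_2|\ge\min(p,|X_1|+|X_2|-1)$ for nonempty $X_1,X_2\subseteq\mathbb F_p$. Iterating it and using $Y\neq\mathbb F_p$, we find

$$
k(|X|-1)\le|Y|\le p\min(1,4/\Psi).
$$

Together with Eq. (A2), this gives

$$
(|X|-1)\,z(w)\le\frac{(1+\Psi)\min(1,4/\Psi)}k\le\frac5k\le\frac{q^d}2 .
$$

We add the bound $z(w)\le1-q^d$ from Lemma 2 to finish the proof. ∎

### 4. Summation and choice of the prime

Fix $I$ with $|I|\le L$. Fix also the coefficients of all members of $T$ that meet $I$ or are empty. There are at most $(dK+1)^L$ choices of $I$, and at most $p^{\Delta L+1}$ choices of these coefficients.

List the remaining members of $T$ in order of nonincreasing size. By Lemma 4, once the earlier coefficients of an $I$-stable vector are given, the next one has at most $|X|$ possible values. Thus at most $|X|^K$ vectors with the fixed coefficients are $I$-stable. By Lemma 5, the nonzero ones contribute at most $(1-q^d/2)^K$ to $Z$ in total.

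Lemma 3 shows that every structured vector has been counted. Therefore

$$
Z\le3+(dK+1)^L\,p^{\Delta L+1}\,e^{-q^dK/2}. \tag{A6}
$$

Set

$$
c:=\Big[\frac{\eta\,q^d}{16(d+2)}\Big]^{1/2},\qquad u:=c\sqrt{K/\Delta}.
$$

If $e^u\le8K$, then Eq. (5) is trivial. Otherwise, Bertrand's postulate provides a prime $p$ with $e^u<p\le2e^u$. This prime is odd and exceeds $K$. We then have

$$
\ln p\le2u,\qquad dK+1\le p^d,\qquad1\le L\le\frac{2\ln p}{\eta}.
$$

Consequently,

$$
\ln\!\big[(dK+1)^Lp^{\Delta L+1}\big]\le(d+2)\Delta L\ln p\le\frac{8(d+2)\Delta u^2}{\eta}=\frac{q^dK}2 .
$$

Equation (A6) gives $Z\le4$. By Eq. (A1), $\Pr(\det S_T=0)\le4/(p-1)\le8e^{-u}$. This proves Theorem 2. ∎

## Appendix B: Detailed derivation of equation (6)

We expose the rows one at a time, as in the rank estimates for Reed–Muller codes in Ref. [23]. Put $\theta:=1-q^d$.

Let $U\subseteq\mathbb R^T$ be a subspace of dimension $r\ge1$, and put $\nu_r:=\lceil r/(d\Delta)\rceil$. We first show that

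$$
P(f_w=0\text{ for all }w\in U)\le\theta^{\nu_r}. \tag{B1}
$$

We choose vectors $w^l\in U$ and sets $A_l$ successively, for $l=1,\dots,\nu_r$. At most $(l-1)d\Delta<r$ members of $T$ meet $A_1\cup\dots\cup A_{l-1}$. Some nonzero $w^l\in U$ therefore vanishes on all of them. Let $A_l$ be a maximal set in its support.

For $l'>l$, the function $f_{w^{l'}}$ does not depend on the spins in $A_l$. Conditioning on the spins outside $A_l$ and applying Lemma 2, we get

$$
P(f_{w^{l'}}=0\text{ for all }l'\ge l)\le\theta\,P(f_{w^{l'}}=0\text{ for all }l'>l).
$$

Iterating this inequality proves Eq. (B1).

Now draw rows until the kernel of $S_T$ is trivial. Let $F$ be the total number of rows that fail to reduce its dimension. While the kernel has dimension $r$, each new row fails with probability at most $\theta^{\nu_r}$, by Eq. (B1). Given the past, the number $F_r$ of failures at this stage is thus geometric, and

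$$
\mathbb E\big[\theta^{-F_r/2}\mid\text{past}\big]\le\big(1-\theta^{\nu_r-1/2}\big)^{-1}\le\big(1-\theta^{\nu_r/2}\big)^{-1}.
$$

Each value of $\nu_r$ occurs for at most $d\Delta$ values of $r$. Hence

$$
\mathbb E\,\theta^{-F/2}\le\prod_{\nu\ge1}\big(1-\theta^{\nu/2}\big)^{-d\Delta}=:e^{C'\Delta},
$$

where $C'$ is finite and depends only on $d$ and $q$. If $K+s$ rows have rank less than $K$, then $F>s$. Markov's inequality now gives Eq. (6). ∎
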